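\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sbs}{\subseteq}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SW}{\mathcal{S}(W)}
\newcommand{\rirr}{$\R^2$-ir\-re\-du\-ci\-ble}
\newcommand{\la}{\lambda}
\newcommand{\whC}{\widehat{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\theenumi)}

\title[End reductions and local knots]
{The complex of end reductions \\ of a contractible open 3-manifold: \\
1-dimensional examples from local knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Myers provides uncountably many \rirr\ contractible open
3-manifolds $W$ whose end reductions are classified up to isotopy and whose
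complex of end reductions $\SW$ triangulates $\R$. Each non-trivially covers
some 3-manifold, and all such quotients have infinite cyclic fundamental
group.

We give a simpler proof of this theorem, using examples built from trefoils,
Whitehead curves, and clasps. One cut-and-paste lemma about knot exteriors
takes the place of the theory of poly-excellent graphs and disk busting knots.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible, contractible, open 3-manifolds other than $\R^3$ are called
\textit{Whitehead manifolds}. To each suitable compact submanifold $J$ of a
Whitehead manifold $W$, Brin and Thickstun \cite{BT} attach an open
neighborhood of $J$, unique up to isotopy, called the end reduction of $W$ at
$J$. Myers \cite{M1} assembled isotopy classes of end reductions into a
simplicial complex $\SW$ and used it to restrict the groups of covering
translations of $W$. He showed that $\SW$ is a line for certain modifications
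of an example of Scott and Tucker \cite{ST}.

In \cite{M2} Myers found a second family, with a shorter proof and a stronger
conclusion. It consists of uncountably many \rirr\ Whitehead manifolds $W$
whose end reductions correspond, up to isotopy, to the finite non-empty sets
of integers. The \rirr\ end reductions correspond to sets of consecutive
integers. The minimal ones, which are also those of genus one, correspond to
single integers. Hence $\SW$ triangulates $\R$, and $\Z$ is the only
non-trivial group which occurs as the fundamental group of a manifold covered
by $W$. We know of no later proof. Here we prove the existence of such a
family in a more elementary way. The full statement is Theorem~\ref{main}.

The main difficulty is to control the compressing disks of a handlebody in the
complement of an arbitrary compact, connected set. In \cite{M2} this is done
by constructing poly-excellent graphs from poly-excellent tangles and then
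following a knot through a decomposition into bipods and tripods. We use the
following observation instead. If a knotted tube runs through a 1-handle, then
the rest of the handle is a knot exterior. A compressing disk can be surgered
off the belt of such a handle without leaving a small neighborhood of the disk
and the knot exterior. After enough trefoils have been tied, only the obvious
disks remain. The same lemma applies to annuli, so it gives
$\R^2$-irreducibility as well as the classification. The remaining questions
are settled by a geometric index and a linking number. We need no excellent
tangles, no analysis of essential tori between successive stages, and no
characteristic submanifolds. Our manifolds are not those of \cite{M2}, and we
neither use nor reprove the auxiliary results of that paper.

Much of the plan is borrowed. The row of handles, each linking its neighbors,
and the sets $V^{\PP}$ follow \cite{M1,M2}. So do the engulfing argument, the
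choice of a minimal $\PP$, and the plane at a gap in $\PP$. The idea of
excluding planes by excluding annuli comes from \cite{ST}. The argument about
covering translations is a special case of one in \cite{M1}, which extends
work of Wright \cite{Wr} and of Tinsley and Wright \cite{TW}. The invariant
which distinguishes the examples goes back to McMillan \cite{Mc}. The cube
with a knotted hole is itself a classical device (see Bing \cite{Bi}). Our
contribution is its use in Lemma~\ref{guard}, together with a construction to
which that lemma applies.

Sections 2 and 3 contain preliminaries and state the results we quote.
Section 4 proves the lemma on knot exteriors. Section 5 builds $W$, and
section 6 studies its disks, annuli, and planes. Section 7 classifies the end
reductions and determines $\SW$ and the covering groups. Section 8 produces
uncountably many examples.

\section{Background}

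We work with piecewise linear submanifolds and use the standard tools of
\cite{He}, in particular the loop theorem and innermost disk arguments.

A \textit{quasi-exhaustion} in an open 3-manifold $U$ is a sequence of compact,
connected 3-manifolds $C_n\sbs\inte C_{n+1}$ such that no $U-\inte C_n$ has a
compact component. It is an \textit{exhaustion} when its union is $U$. If $U$
is contractible, then each $\bd C_n$ is connected. The \textit{genus} of $U$
is then the least $g$ for which there is an exhaustion with every $\bd C_n$ of
genus at most $g$. A plane in $U$ is \textit{proper} if it is a closed subset.
It is \textit{trivial} if one of its sides has closure homeomorphic to
$\R^2\times[0,\infty)$. We call $U$ \textit{\rirr} if all its proper planes
are trivial.

We say that a compact set \textit{can be moved into} an open set if a
compactly supported ambient isotopy carries it there. By the covering isotopy
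theorem \cite{EK}, an isotopy of an open set agrees on any given compact
subset with such an ambient isotopy.

The \textit{geometric index} of a knot in the interior of a solid torus is the
least number of points in which it meets a meridian disk. It is zero exactly
when the knot lies in a ball in the solid torus. The index of one solid torus
in another is that of its core. The Whitehead curve is null-homotopic and has
index two.

\begin{thm}[Schubert {\cite[\S9]{Sc}}]\label{index}
If $T$, $T'$, $T''$ are solid tori, each in the interior of the next, then the
index of $T$ in $T''$ is the product of the index of $T$ in $T'$ and the index
of $T'$ in $T''$.
\end{thm}

The next two lemmas are standard. In both, $U$ is an irreducible,
contractible, open 3-manifold.

\begin{lem}\label{torus}
Let $K\sbs U$ be a compact 3-manifold bounded by a torus, and let
$X\sbs\inte K$ be compact, connected, and contained in no ball in $U$. Then
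$\bd K$ is incompressible in $U-X$. Hence $\pi_1(\bd K)$ and $\pi_1(U-K)$
inject into $\pi_1(U-X)$.
\end{lem}

\begin{proof}
A compression would give a sphere homologous to $\bd K$ in $U-X$. This sphere
would separate $X$ from infinity, so the ball it bounds would contain $X$. The
last assertion follows from the loop theorem and van Kampen's theorem.
\end{proof}

\begin{lem}\label{plane}
Let $\Pi$ be a proper plane in $U$. Suppose that each compact subset of $U$ is
missed by some proper plane which agrees with $\Pi$ outside a compact set.
Then $\Pi$ is trivial.
\end{lem}

\begin{proof}
Let $U_1$ and $U_2$ be the closures of the sides of $\Pi$. There are
arbitrarily large compact sets $K$ such that $K\cap\Pi$ is a disk and both
$K\cap U_i$ are connected. By hypothesis a distant core of the annulus $\Pi-K$
is null-homotopic in $U-K$. The loop theorem gives a compressing disk $D$ for
$\Pi-K$ in $U-K$, lying in one of the $U_i$. Together with a disk of $\Pi$ it
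bounds a ball in $U_i$, and this ball contains $K\cap U_i$.

The same $i$ occurs for arbitrarily large $K$. So $U_i$ is an increasing union
of balls meeting $\Pi$ in disks, whose frontiers in $U_i$ are disjoint disks.
The region between two successive frontiers is a ball meeting $\Pi$ in an
annulus, and so is a product $D^2\times[0,1]$. Thus $U_i$ is a halfspace.
\end{proof}

\section{End reductions}

We recall the definitions in the form given in \cite{M2,M3}. Let $W$ be a
Whitehead manifold. A compact, connected 3-manifold $J\sbs W$ is
\textit{regular} if it lies in no ball and no component of $W-J$ has compact
closure. In that case $W-J$ is irreducible. An open set $V$ is an \textit{end
reduction of $W$ at $J$} if the following hold.
\begin{enumerate}
\item[(E1)] $V$ is the union of a quasi-exhaustion $J=C_0,C_1,\ldots$ in $W$ by
regular 3-manifolds, with $\bd C_n$ incompressible in $W-J$ for $n\geq1$.
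\item[(E2)] If $K$ is regular, $J\sbs\inte K$, and $\bd K$ is incompressible in
$W-J$, then an ambient isotopy fixing $J$ carries $K$ into $V$.
\item[(E3)] No component of $W-V$ is compact.
\end{enumerate}
Condition (E3) follows from (E1); compare Thickstun's argument in
\cite[\S2]{M3}. Indeed, in the one-point compactification of $W$ the set
$(W-V)\cup\{\infty\}$ is a nested intersection of continua. It is therefore a
continuum, and so every component of $W-V$ accumulates at $\infty$.

Isotopies of open subsets of $W$ are not assumed to be ambient.

\begin{thm}[Brin--Thickstun {\cite[Theorems 2.1, 2.3, Lemma 2.5]{BT}}]\label{BT}
There is an end reduction of $W$ at each regular $J$. The end reductions at
$J$ form exactly one isotopy class rel $J$.
\end{thm}

It follows that any set isotopic to an end reduction is an end reduction. For
if $h_t$ is an isotopy of an end reduction at $J$, and $\varphi_t$ is an
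ambient isotopy agreeing with $h_t$ on $J$, then $\varphi_t^{-1}h_t$ is an
isotopy rel $J$.

An end reduction is \textit{minimal} if it is isotopic to every end reduction
of $W$ which it contains. The complex $\SW$ has a vertex for each isotopy class
$[V]$ of minimal \rirr\ end reductions. Two vertices span an edge if there is
exactly one class $[E]$ of \rirr\ end reductions with the following property:
the \rirr\ end reductions inside $E$ represent precisely the two vertices and
$[E]$. About the higher simplices we need only know that their vertices are
pairwise joined by edges. Homeomorphisms of $W$ act simplicially on $\SW$.

For covering translations we quote one more result.

\begin{thm}[Orbit Lemma, Wright {\cite[Lemma 4.1]{Wr}}]\label{orbit}
Let $\gamma$ be a non-trivial covering translation of a contractible open
manifold $W$ of dimension at least three. Given compact sets $X,K\sbs W$,
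there is a compact set $L\supseteq X$ such that every loop in $W-L$ is
homotopic in $W-X$ to a loop missing $\bigcup_{i\in\Z}\gamma^i(K)$.
\end{thm}

\section{Knot exteriors as guards}

Let $M$ be a 3-manifold and $F$ a compact component of $\bd M$. A
\textit{guard} on $F$ is a submanifold $G$ of $M$, homeomorphic to the exterior
of a non-trivial knot in $S^3$, such that $G\cap\bd M$ is an annulus in $F$
which is essential in the torus $\bd G$. We say that $G$ \textit{guards} the
core of this annulus. The only property of $G$ we use is that $\bd G$ is
incompressible in $G$.

An \textit{$F$-surface} is a properly embedded disk or annulus in $M$ which has
exactly one boundary curve on $F$, this curve being essential in $F$.

\begin{lem}\label{guard}
Let $G_1,\ldots,G_r$ be disjoint guards on $F$, and let $Z$ be an $F$-surface.
Then there is an $F$-surface $Z'$ with $\bd Z'-F\sbs\bd Z-F$ whose boundary
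misses the guarded curves. In particular $Z'$ is a disk if $Z$ is.
\end{lem}

\begin{proof}
Let $A_i=G_i\cap F$, let $A_i'$ be the complementary annulus in $\bd G_i$, and
let $A'=\bigcup A_i'$. Consider the $F$-surfaces $Z'$ transverse to $A'$ with
$\bd Z'-F\sbs\bd Z-F$. Choose one which minimizes first the number of points
of $\bd Z'\cap\bd A'$ and then the number of circles of $Z'\cap A'$. Put
$c=Z'\cap F$.

Every arc of $c\cap A_i$ spans $A_i$, since otherwise an isotopy near $F$ would
remove two points. No circle of $Z'\cap A'$ bounds a disk in $A'$, since
otherwise we could surger $Z'$ along an innermost such disk and keep the
component containing $c$.

Every arc of $Z'\cap A_i'$ spans $A_i'$. Otherwise an outermost inessential arc
cuts off a disk of $A_i'$, along which we $\bd$-compress $Z'$. Both ends of the
arc lie on $c$, so the result has two components. Each is a disk or annulus
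with one boundary curve on $F$. As $c$ is a band sum of these two curves, one
of them is essential, and it meets $\bd A'$ in fewer points than $c$ does.

Now suppose that $c$ meets $\bd A_i$. Then $Z'\cap A_i'$ contains a spanning
arc, and so it contains no circle. Thus a component $D$ of $Z'\cap G_i$ is cut
from $Z'$ by arcs with ends on $c$. Since $D$ misses $\bd M-F$, it is a disk.
Its boundary consists alternately of spanning arcs of $A_i$ and of $A_i'$, so
it crosses the core of $A_i$ always in the same direction. Hence $D$
compresses $\bd G_i$ in $G_i$, which is impossible.

So $c$ misses every $\bd A_i$. If $c$ lies in some $A_i$, then it is parallel
to $\bd A_i$ and we push it out.
\end{proof}

\section{The construction of $W$}

Let $S=\R\times D^2$. For each $p\in\Z$ attach a solid torus $H_p$ to $S$ along
a small disk in $\bd S$ near $\{p\}\times D^2$. Call the result $N$. We do this
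so that the unit translation of $S$ extends to a homeomorphism $\tau$ of $N$
with $\tau(H_p)=H_{p+1}$. All later choices are to be invariant under $\tau$.

Let $\la_p$ be a core of $H_p$. Let $E_p$ be a meridian disk of $H_p$ which
misses $S$ and meets $\la_p$ once. Let $E_p'$ be a properly embedded disk in
$H_p$ which is parallel to the attaching disk and misses $S$, $E_p$, and
$\la_p$. Thus $N$ is a regular neighborhood of a graph consisting of the axis
$\R\times\{0\}$, the loops $\la_p$, and stems joining the loops to the axis.
The disk $E_p$ cuts a loop and $E_p'$ cuts a stem. Let $B_p$ be the solid torus
$([p-1,p+1]\times D^2)\cup H_p$.

An embedding $f:N\to\inte N$ is \textit{admissible} if it commutes with $\tau$,
carries $H_p$ into $\inte B_p$, and has the form $f(x,z)=(x,\varepsilon z)$ on
$S$ for some $0<\varepsilon<1$. Compositions of admissible embeddings are
admissible. We define two such embeddings, $k$ and $g$.

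The embedding $k$ ties knots. Thicken the disks $E_p$ and $E_p'$ to disjoint
slabs $D^2\times[0,1]$ in $H_p$, each meeting $\bd N$ in the annulus
$A=\bd D^2\times[0,1]$. Shrink $N$ towards its graph so that each slab goes to
a thin tube running through that slab. Then tie a trefoil in each of these
tubes, keeping its ends fixed. In each slab the closure $G$ of the complement
of $k(N)$ is a trefoil exterior. It meets $\bd N$ in $A$ and $k(N)$ in $k(A)$,
and these are meridional annuli in $\bd G$.

The embedding $g$ depends on a null-homotopic knot $\omega$ in a solid torus,
of geometric index $w\geq2$. Replace each loop $\la_p$ of the graph by a copy
$\omega_p$ of $\omega$ in $\inte H_p$, again joined to the axis by a stem. Push
a finger of $\omega_p$ and a finger of $\omega_{p+1}$ into $S$, and clasp them
once near $\{p+\frac12\}\times D^2$. Let $g$ carry $N$ onto a thin regular
neighborhood of the resulting graph. When the other loops are ignored the
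fingers of $\omega_p$ can be retracted, so $g(\la_p)$ is isotopic to $\omega_p$
in $B_p$.

Set $f=k\circ g\circ k$. It has the following properties.
\begin{enumerate}
\item[(a)] $f(\la_p)$ is null-homotopic and has index $w$ in $B_p$.
\item[(b)] $f(\la_p)$ and $f(\la_{p+1})$ have linking number $\pm1$. That is, a
surface in $N$ bounded by one of them has algebraic intersection number $\pm1$
with the other.
\item[(c)] In $N-\inte f(N)$ the curves $\bd E_p$, $\bd E_p'$, $f(\bd E_p)$,
and $f(\bd E_p')$, $p\in\Z$, have disjoint guards. The four guards with
subscript $p$ lie in $B_p$.
\end{enumerate}
For (a) use Theorem~\ref{index} and the fact that $k(\la_p)$ has index one in
$H_p$. For (b) note that the $\omega_p$ are null-homologous in the disjoint
solid tori $H_p$, so they have linking number zero before they are clasped. The
first $k$ does not change the homology class of $\la_p$ in $H_p$, and the last
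$k$ carries spanning surfaces along. The guards in (c) are the knot exteriors
$G$ and their images under $k\circ g$.

Now choose any sequence of such knots, with indices $w_n\geq 2$, and let $f_n$
be the corresponding embeddings. Let $W$ be the direct limit of
\[ N_0\xrightarrow{\,f_0\,}N_1\xrightarrow{\,f_1\,}N_2\longrightarrow\cdots, \]
where each $N_n$ is a copy of $N$. We regard the $N_n$ as subsets of $W$ and
write $S_n$, $H_{n,p}$, $\la_{n,p}$, $E_{n,p}$, $E'_{n,p}$ for the parts of
$N_n$. The map $\tau$ generates a free, properly discontinuous action on each
$N_n$, and hence on $W$.

For a finite set $\PP$ of integers put
\[ N_n^{\PP}=S_n\cup\bigcup_{p\in\PP}H_{n,p},\qquad
V^{\PP}=\bigcup_{n\geq0}N_n^{\PP}. \]
Then $V^{\emptyset}$ is homeomorphic to $\R^3$, and $\tau(V^p)=V^{p+1}$, where
we abbreviate $\{p\}$ to $p$. For $\PP\neq\emptyset$ let $C_n^{\PP}$ be
obtained from $N_n^{\PP}$ by shortening $S_n$ to $[-r,r]\times D^2$, where
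$r=n+2+\max_{p\in\PP}|p|$. This is a handlebody of genus $|\PP|$. Admissibility
gives $C_n^{\PP}\sbs\inte C_{n+1}^{\PP}$, and the union of these handlebodies
is $V^{\PP}$. Following \cite{M2} we call a non-empty $\PP$ \textit{good} if it
consists of consecutive integers. Every compact subset of $W$ lies in some
$\inte C_n^{\PP}$ with $\PP$ good. By (a) the inclusion of $C_n^{\PP}$ in
$C_{n+1}^{\PP}$ is null-homotopic. So $W$ and the $V^{\PP}$ are irreducible,
contractible, open 3-manifolds.

Cutting $H_{m,q}$ along $E_{m,q}$ leaves a ball, which can be pushed into
$S_m$. This gives the following fact.
\begin{enumerate}
\item[(d)] Let $\PP\sbs\QQ$. A compact subset of $\inte C_m^{\QQ}$ which misses
$E_{m,q}$ for all $q\in\QQ-\PP$ can be moved into $V^{\PP}$. The isotopy can be
chosen to fix any given compact set missing these $H_{m,q}$.
\end{enumerate}

\section{Some properties of $W$}

\begin{lem}\label{loops}
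Let $p\in\Z$ and $m\geq n\geq0$.
\begin{enumerate}
\item $\la_{n,p}$ lies in no ball in $W$.
\item $\bd E_{m,p}$ is not null-homotopic in $W-\la_{n,p}$.
\item If $p\notin\QQ$, then $\la_{n,p}$ cannot be moved into $V^{\QQ}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (a) and Theorem~\ref{index}, $\la_{n,p}$ has positive index in $C_j^p$
for all $j\geq n$. A ball containing it would lie in some $\inte C_j^{\QQ}$
with $p\in\QQ$. Abstractly attach 2-handles to $C_j^{\QQ}$ along longitudes of
the $H_{j,q}$, $q\neq p$. The result is a solid torus obtained from $C_j^p$ by
attaching balls along disks. In it $\la_{n,p}$ has positive index but lies in a
ball, a contradiction.

(2) Apply Lemma~\ref{torus} with $K=C_m^p$.

(3) Suppose that $\varphi$ is a compactly supported homeomorphism with
$\varphi(\la_{n,p})\sbs V^{\QQ}$. For large $j$ the support lies in $\inte N_j$
and $\varphi(\la_{n,p})\sbs N_j^{\QQ}$. Then $\varphi^{-1}(E_{j,p})$ is a disk
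which misses $\la_{n,p}$ and is bounded by $\bd E_{j,p}$. This contradicts (2).
\end{proof}

In particular $W$ is a Whitehead manifold and each $C_n^{\PP}$ is regular.

The disks $E'_{n,p}$, $p\in\PP$, cut $C_n^{\PP}$ into a central ball and $|\PP|$
solid tori. A properly embedded disk in $C_n^{\PP}$ is \textit{standard} if it
is one of the $E_{n,p}$, or if it lies in the central ball, misses the
$E'_{n,p}$, and has at least one of them on each side. A standard disk of the
second kind separates $C_n^{\PP}$. It misses all the loops $\la_{n,p}$ and disks
$E_{n,p}$, and it has at least one such loop and disk on each side.

\begin{lem}\label{standard}
Let $F=\bd C_n^{\PP}$ be a boundary component of a 3-manifold $M\sbs W$ which
contains either $C_{n+1}^{\PP}-\inte C_n^{\PP}$ or, with $n\geq1$,
$C_n^{\PP}-C_{n-1}^{\PP}$. Given an $F$-surface $Z$ in $M$, there is an
$F$-surface $Z'$ with $\bd Z'-F\sbs\bd Z-F$ such that $Z'\cap F$ bounds a
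standard disk in $C_n^{\PP}$.
\end{lem}

\begin{proof}
By (c) the curves $\bd E_{n,p}$ and $\bd E'_{n,p}$, $p\in\PP$, have disjoint
guards in $M$. By Lemma~\ref{guard} we may make $Z'$ miss these curves. They cut
$F$ into pairs of pants and a planar surface lying on the central ball. So an
essential curve missing them is isotopic to the boundary of a standard disk.
\end{proof}

\begin{lem}\label{outside}
$\bd C_n^{\PP}$ is incompressible in $W-\inte C_n^{\PP}$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{standard} gives a sphere meeting $C_n^{\PP}$ in a standard
disk. This sphere bounds a ball in $W$, so it cannot cross a loop $\la_{n,p}$
exactly once. Hence the disk is of the second kind, and the ball contains one
of the loops. This contradicts Lemma~\ref{loops}(1).
\end{proof}

\begin{lem}\label{inside}
Let $X\sbs C_n^{\PP}$ be compact and connected. Suppose that $X$ cannot be
moved into $V^{\QQ}$ for any proper subset $\QQ$ of $\PP$. Then $\bd C_m^{\PP}$
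is incompressible in $W-X$ for all $m>n$. This applies in particular to
$X=C_n^{\PP}$.
\end{lem}

\begin{proof}
By Lemma~\ref{outside} a compressing disk would lie in $C_m^{\PP}-X$. By
Lemma~\ref{standard} we may take it to have the same boundary as a standard
disk $D$. The two disks are isotopic rel boundary in the handlebody
$C_m^{\PP}$, so $X$ can be isotoped off $D$ within $\inte C_m^{\PP}$. Either
$D$ is some $E_{m,p}$, or the connected set $X$ now lies on one side of $D$ and
misses some $E_{m,p}$ on the other. By (d), $X$ can be moved into
$V^{\PP-\{p\}}$, contrary to hypothesis. The last assertion follows from
Lemma~\ref{loops}(3).
\end{proof}

\begin{lem}\label{annulus}
Let $\PP$ be good, $C=C_n^{\PP}$, and $\whC=C_{n+1}^{\PP}$. No properly
embedded annulus in $Y=\whC-\inte C$ joins an essential curve in $\bd C$ to an
essential curve in $\bd\whC$.
\end{lem}

\begin{proof}
Suppose there is one. Apply Lemma~\ref{standard} in $Y$, first at $\bd C$ and
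then at $\bd\whC$. Neither step can produce a disk, because $\bd Y$ is
incompressible by the last two lemmas. We obtain an annulus $Z$ whose boundary
curves bound standard disks $D\sbs C$ and $\widehat D\sbs\whC$. Then
$\Delta=Z\cup D$ is a properly embedded disk in $\whC$ with $\Delta\cap C=D$
and $\bd\Delta=\bd\widehat D$.

The loops $\la_{n,p}$, $p\in\PP$, are null-homotopic in $\whC$, so $\Delta$
cannot cross one of them exactly once. Hence $D$ is of the second kind, and
$\Delta$ misses all of them. By Lemma~\ref{loops}(2), $\widehat D$ is then also
of the second kind. So $\Delta$ separates $\whC$, with loops on both sides.
Since $\PP$ is good, some $\la_{n,p}$ and $\la_{n,p+1}$ lie on opposite sides.
The first homology of each side injects into $H_1(\whC)$, so each of these two
loops bounds a surface in its own side. This contradicts (b).
\end{proof}

\begin{prop}\label{rirr}
$W$ is \rirr. For $\PP\neq\emptyset$, the manifold $V^{\PP}$ is \rirr\ if and
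only if $\PP$ is good.
\end{prop}

\begin{proof}
Let $U$ be $W$, or $V^{\PP}$ with $\PP$ good, and let $\Pi$ be a proper plane in
$U$. We verify the hypothesis of Lemma~\ref{plane}. A given compact subset of
$U$ lies in some $C_n^{\PP}$ with $\PP$ good and $V^{\PP}\sbs U$. Write
$F_j=\bd C_{n+j}^{\PP}$. We may assume that $\Pi$ is transverse to these
surfaces. Let $r$ be the number of circles in $\Pi\cap F_0$, and choose $s$ with
$2^s>r$.

Whenever a circle of $\Pi\cap F_j$, $j\leq s$, bounds a disk in $F_j$, surger
$\Pi$ along an innermost such disk and discard the sphere. After finitely many
steps we have a proper plane $\Pi'$, equal to $\Pi$ outside a compact set. It
meets $F_0,\ldots,F_s$ only in essential circles, and $F_0$ in at most $r$ of
them.

A \textit{$j$-disk} is a disk in $\Pi'$ which compresses $F_j$ in
$C_{n+j}^{\PP}$. By Lemma~\ref{outside}, each circle of $\Pi'\cap F_j$ which is
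innermost on $\Pi'$ bounds a $j$-disk. For $j<s$, a $(j+1)$-disk must meet $F_j$
by Lemma~\ref{inside}. Its circles of intersection with $F_j$ cannot all be
nested, since the outermost would cut off an annulus forbidden by
Lemma~\ref{annulus}. So every $(j+1)$-disk contains two disjoint $j$-disks. An
$s$-disk would therefore contain $2^s>r$ disjoint $0$-disks, which is
impossible. Thus $\Pi'$ misses $F_s$. Being proper and connected, it misses
$C_n^{\PP}$. So $\Pi$ is trivial.

Now suppose that $p<t<q$ are integers with $p,q\in\PP$ and $t\notin\PP$. Let
$D_n$ be the disk $\{t\}\times D^2$ in $S_n$. By admissibility
$D_n\sbs\inte D_{n+1}$ and $D_{n+1}\cap N_n^{\PP}=D_n$. So $\bigcup D_n$ is a
proper plane in $V^{\PP}$. It separates $\la_{0,p}$ from $\la_{0,q}$. Neither
loop lies in a ball, so neither side is a halfspace.
\end{proof}

The next argument is the one by which Haken \cite{Ha} treated an example of
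Bing.

\begin{prop}\label{embed}
There is no embedding of $V^p$ in $\R^3$.
\end{prop}

\begin{proof}
Suppose $V^p\sbs S^3$. The image under $k\circ g$ of the slab around $E_p$ is a
ball in $C_{n+1}^p$ through which $C_n^p$ runs as a trefoil. So each solid
torus $C_n^p$ is knotted in $S^3$. This and Lemma~\ref{torus} show that the
tori $\bd C_n^p$, $n\geq1$, are incompressible in $S^3-\inte C_0^p$. No two are
parallel, since all $w_n\geq2$. But by Haken's finiteness theorem \cite{Ha} a
knot exterior cannot contain infinitely many disjoint, pairwise non-parallel,
incompressible tori.
\end{proof}

\section{The complex of end reductions of $W$}

\begin{thm}\label{recognize}
Let $J\sbs C_n^{\PP}$ be regular, and suppose that $J$ cannot be moved into
$V^{\QQ}$ for any proper subset $\QQ$ of $\PP$. Then $V^{\PP}$ is an end
reduction of $W$ at $J$. In particular it is an end reduction at each
$C_n^{\PP}$.
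\end{thm}

\begin{proof}
By Lemma~\ref{inside} the sequence $J,C_{n+1}^{\PP},C_{n+2}^{\PP},\ldots$
satisfies (E1). Let $K$ be as in (E2). Choose $m>n$ and $\QQ\supseteq\PP$ with
$K\sbs\inte C_m^{\QQ}$. The disks $E_{m,q}$, $q\in\QQ-\PP$, miss $J$. The
surface $\bd K$ is incompressible in the irreducible manifold
$\inte C_m^{\QQ}-J$, so an isotopy with compact support there takes $\bd K$ off
these disks. Their boundaries lie outside $K$, so they now miss $K$. By (d) we
can move $K$ into $V^{\PP}$ while fixing $J$.
\end{proof}

\begin{thm}\label{classify}
An end reduction $V$ of $W$ at a regular $J\sbs V^{\QQ}$ is isotopic to
$V^{\PP}$ for some non-empty $\PP\sbs\QQ$. Moreover $V^{\PP}$ is isotopic to a
subset of $V^{\QQ}$ if and only if $\PP\sbs\QQ$. Hence every end reduction of
$W$ is isotopic to exactly one $V^{\PP}$.
\end{thm}

\begin{proof}
Choose $\PP\sbs\QQ$ minimal such that $J$ can be moved into $V^{\PP}$, say by
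$\varphi$. Since $J$ lies in no ball, $\PP\neq\emptyset$. By
Theorem~\ref{recognize}, $V^{\PP}$ is an end reduction at $\varphi(J)$. So is
$\varphi(V)$, and the two are isotopic by Theorem~\ref{BT}.

If $V^{\PP}$ is isotopic to a subset of $V^{\QQ}$, then each $\la_{0,p}$ with
$p\in\PP$ can be moved into $V^{\QQ}$. So $\PP\sbs\QQ$ by
Lemma~\ref{loops}(3). Conversely $\PP\sbs\QQ$ implies $V^{\PP}\sbs V^{\QQ}$.
\end{proof}

\begin{thm}\label{minimal}
For $\PP\neq\emptyset$ the genus of $V^{\PP}$ is at most $|\PP|$, and the
following are equivalent: $|\PP|=1$; $V^{\PP}$ is minimal; $V^{\PP}$ has genus
one.
\end{thm}

\begin{proof}
The first two conditions are equivalent by Theorem~\ref{classify}. The
$C_n^{\PP}$ give the bound on the genus, and the genus is positive by
Lemma~\ref{loops}(1). Suppose it is one. Then $C_0^{\PP}$ lies in the interior
of a compact 3-manifold $K$ bounded by a torus. Let $p\in\PP$. By
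Lemma~\ref{torus}, $\bd K$ is incompressible in $W-C_0^p$, so by (E2) we can
move $K$ into $V^p$. Lemma~\ref{loops}(3) now gives $\PP=\{p\}$.
\end{proof}

\begin{thm}\label{line}
The vertices of $\SW$ are the classes $[V^p]$, $p\in\Z$. Its other simplices
are the edges joining $[V^p]$ to $[V^{p+1}]$. Thus $\SW$ triangulates $\R$.
\end{thm}

\begin{proof}
Let $V$ be isotopic to $V^{\QQ}$. By Theorem~\ref{classify} and the remark
after Theorem~\ref{BT}, the end reductions inside $V$ represent precisely the
classes $[V^{\PP}]$ with $\emptyset\neq\PP\sbs\QQ$. By Proposition~\ref{rirr}
the \rirr\ classes are those with $\PP$ good. So the vertices are as stated.
Furthermore $V$ has the property required of an edge between $[V^p]$ and
$[V^q]$ exactly when $\QQ$ is good and equals $\{p,q\}$, that is, when
$\QQ=\{p,q\}$ and $|p-q|=1$. No three vertices are pairwise joined, so there
are no higher simplices.
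\end{proof}

\begin{cor}\label{cover}
$W$ non-trivially covers a 3-manifold, and every 3-manifold $M$ which it
non-trivially covers has infinite cyclic fundamental group.
\end{cor}

\begin{proof}
The quotient $W/\langle\tau\rangle$ gives the first assertion. For the second,
$\pi_1(M)$ is torsion-free because $W$ is contractible, and it acts on the line
$\SW$. If the action is faithful, then $\pi_1(M)$ is a non-trivial torsion-free
subgroup of the infinite dihedral group, and so is infinite cyclic. It
therefore suffices to show that no covering translation $\gamma\neq1$ fixes a
vertex. This is a case of \cite[Corollary 4.2]{M1}; we include the argument.

Suppose that $\gamma(V^p)$ is isotopic to $V^p$, and put $X=\la_{0,p}$. Some
compactly supported homeomorphism $\varphi$ carries $\gamma(X)$ into the
interior of a solid torus $T=C_m^p$. Let $K$ be a compact set containing $T$,
$\gamma(X)$, and the support of $\varphi$. A loop in $W-K$ is null-homotopic in
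all or in none of
\[ W-X,\qquad W-T,\qquad W-\varphi\gamma(X),\qquad W-\gamma(X). \]
Here the first three are compared by Lemma~\ref{torus} and the last two by
$\varphi$. Translating this statement, we see that a loop missing every
$\gamma^i(K)$ is null-homotopic in $W-\gamma^i(X)$ for all $i$ or for none. A
null-homotopy in $W$ misses $\gamma^i(X)$ for large $i$, so the loop is
null-homotopic in $W-X$. By Theorem~\ref{orbit} the same is true of every loop
outside some compact set. This contradicts Lemma~\ref{loops}(2), since the
curves $\bd E_{j,p}$ leave every compact set as $j\to\infty$.
\end{proof}

\section{Uncountably many $W$}

So far the knots used at the successive stages have been arbitrary. We now
vary their indices, as in McMillan \cite{Mc}.

\begin{lem}\label{primes}
Let $V$ be a union of solid tori $T_n\sbs\inte T_{n+1}$ with positive indices
$w_n$. The set of primes which divide infinitely many $w_n$ depends only on the
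homeomorphism type of $V$.
\end{lem}

\begin{proof}
Let $T_n'$ be a second such exhaustion of $V$, with indices $w_n'$, and let the
prime $q$ divide infinitely many $w_n$. Given $a$, choose $n$ and $b$ such that
$q$ divides $w_n$, $T_a'\sbs\inte T_n$, and $T_{n+1}\sbs\inte T_b'$. By
Theorem~\ref{index}, $w_n$ divides $w_a'\cdots w_{b-1}'$. So $q$ divides $w_j'$
for some $j\geq a$. The result follows by symmetry.
\end{proof}

\begin{thm}\label{main}
There are uncountably many pairwise non-homeomorphic \rirr\ Whitehead manifolds
$W$, each having open subsets $V^{\PP}$ indexed by the finite non-empty sets
$\PP$ of integers, such that the following hold.
\begin{enumerate}
\item Each $V^{\PP}$ is an end reduction of $W$, and each end reduction of $W$
is isotopic to exactly one $V^{\PP}$.
\item $V^{\PP}$ is \rirr\ if and only if $\PP$ consists of consecutive
integers.
\item $V^{\PP}$ has genus at most $|\PP|$. It is minimal if and only if it has
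genus one, and if and only if $|\PP|=1$. In that case it does not embed in
$\R^3$.
\item $\SW$ is isomorphic to a triangulation of $\R$.
\item $W$ covers a 3-manifold with infinite cyclic fundamental group, and
non-trivially covers only such 3-manifolds.
\end{enumerate}
\end{thm}

\begin{proof}
By sections 6 and 7, every $W$ constructed in section 5 is an \rirr\ Whitehead
manifold satisfying (1)--(5). Given a non-empty set $\Sigma$ of odd primes,
choose a sequence $q_n$ in $\Sigma$ which takes each value in $\Sigma$
infinitely often. At stage $n$ let $\omega$ be the Whitehead curve in a regular
neighborhood of a connected closed $q_n$-string braid. Then $\omega$ is
null-homotopic, and $w_n=2q_n$ by Theorem~\ref{index}. So the set of primes
which Lemma~\ref{primes} assigns to each $V^p$ is $\Sigma\cup\{2\}$. A
homeomorphism between two of the resulting manifolds carries minimal end
reductions to minimal end reductions, and these are homeomorphic to the
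respective $V^p$. Hence different sets $\Sigma$ give non-homeomorphic manifolds
$W$.
\end{proof}

\end{document}
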